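\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ga}{\Gamma_{\!\mathcal{A}}}
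\newcommand{\full}{\mathrm{full}}
\newcommand{\dsa}{\mathrm{DSA}}
\DeclareMathOperator{\aff}{aff}

\title{The exact likelihood of partially observed reaction network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating the rates of a stochastic reaction network from partial data: the trajectories of some tracked molecules, the times of some reactions, or exact counts at isolated times. We prove that for large volumes the exact likelihood is uniformly close to a Gaussian one, whose information matrix solves a deterministic minimization problem. Hence the exact maximum likelihood estimator is asymptotically normal and efficient, and the posterior satisfies a Bernstein--von Mises theorem. The result holds for general networks in the classical scaling. It also holds for an outbreak that starts from a single individual and is reported through daily counts until it dies out. The information is then a function of the random position of the epidemic curve relative to the calendar. As applications, we show that the linear noise likelihood of snapshot data is asymptotically exact, and we compute the information carried by a tracked fraction of the molecules. Treating these molecules as independent gives the right information as the fraction tends to zero, but can overstate it by an arbitrarily large factor at any positive fraction.
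\end{abstract}

\section{Introduction}

A stochastic reaction network is hardly ever seen in full. A microscope follows some labelled molecules, an assay returns the amount of one species at a few times, and a health authority publishes the number of cases reported each day. The likelihood of such data is an integral over all the hidden histories that agree with them. Much work has gone into handling this integral by simulation \cite{OR,GW}, or into replacing it by something simpler. For an example of the second approach, take the $SI$ network
\begin{equation}\label{eq:SI}
S+I\longrightarrow 2I
\end{equation}
with rate constant $\beta/V$, started with $V$ susceptible and $\rho V$ infected individuals. As $V\to\infty$ the susceptible fraction approaches the solution of $\dot s=-\beta s(1+\rho-s)$, and a given individual is infected with hazard $\beta(1+\rho-s(t))$. Dynamical survival analysis (DSA) treats the infection times of a sample of individuals as independent variables with this hazard \cite{KCKR,RFX}. Cappelletti and Rempala \cite{CR} proved that the underlying single-molecule approximation holds in general networks, and left the resulting inference for future work. They also saw in simulations that independent trajectories fluctuate less than the true system when few individuals are infected at the start.

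To decide whether a simplified likelihood loses information, or claims information that is not there, one has to understand the exact one. For complete data the theory is classical \cite{AB,LT}, and it is still being extended \cite{DLV}. When all species are observed at discrete times, estimators based on Gaussian approximations are studied in \cite{GLV}. With hidden species, the likelihood of the linear noise approximation is widely used \cite{KCRS,FGS,NDLV}. Its usual justification is the approximation of sample paths, which does not control likelihood ratios. Consistency has been proved for a Poisson approximate likelihood in discrete-time compartmental models \cite{WWR}, and for an estimator of DSA type in enzyme kinetics \cite{GK}. The likelihood of removal times in the birth--death approximation of an epidemic is derived in \cite{BN}, and hidden linear diffusions with small noise are treated in \cite{KZ}. We have not found in the literature a limit theorem for the exact likelihood of a general partially observed network, nor one for daily counts from an outbreak with a single initial case.

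In this work we prove both. The data may combine the times of selected reactions, the histories of tracked molecules and exact snapshots of selected counts. We show that the exact likelihood ratio is asymptotically Gaussian, both uniformly and in $L^1$ over the whole parameter space. For outbreaks, the observation period has length of order $\log V$, it includes the two phases in which only a few individuals are infected, and the limit is a mixture of Gaussian experiments. In the $SIR$ model, for instance, it follows that the infection rate, the removal rate and the reporting probability can be jointly and efficiently estimated at rate $\sqrt V$ from the daily counts of reported removals alone.

The proof needs neither filtering equations nor local limit theorems. We bound the information from above by a coupling that changes about $\sqrt V$ hidden reactions and leaves the data exactly as they were. We bound it from below by linear statistics of the data. A duality argument shows that the two bounds agree, and this determines the likelihood ratio. The general question of whether local asymptotic normality survives a loss of data goes back to Le Cam and Yang \cite{LY}. Our passage from local to global statements follows the method of Ibragimov and Has'minskii \cite{IH}. Our analysis of the start of an outbreak is related to the random time shift of \cite{BHKK} and to the theory of urn models \cite{Janson}.

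Section~\ref{sec:background} fixes the notation and Section~\ref{sec:scaling} describes the two scalings. Section~\ref{sec:data} defines the data. The main theorems are stated in Section~\ref{sec:main}. They are applied to estimation in Section~\ref{sec:applications} and to tracked molecules in Section~\ref{sec:tracked}. Their proofs are in Appendix~\ref{sec:proofs}.

\section{Background definitions}\label{sec:background}

\subsection{Notation}

We write $|x|$ for the $\ell^1$ norm. Products, quotients and square roots of vectors are taken componentwise, and $x\cdot y$ is the scalar product. The letters $c$ and $C$ stand for positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. For a symmetric matrix $\I$ we put $\I(h)=h^\top\I h$.

The Hellinger affinity of two finite measures is $\aff(Q,Q')=\int\sqrt{dQ\,dQ'}$. It is increasing in each argument, and it cannot decrease when both measures are pushed forward by the same map.

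\subsection{Stochastic reaction networks}

A network has $d$ species and $m$ reactions, and the same reaction may be listed more than once. The $r$th column of the $d\times m$ matrix $\Gamma$ is the net change caused by reaction $r$. Let $R^V_r(t)$ be the number of times that $r$ has occurred by time $t$. The state is
\[
X^V(t)=X^V(0)+\Gamma R^V(t),
\]
where $X^V(0)$ is deterministic. Under the law $P_\theta$ the process $R^V_r$ has intensity $\lambda^V_r(\theta,X^V)$, which vanishes unless the reactants of $r$ are present. Under \emph{mass-action kinetics} a reaction with reactant vector $y$ has rate $\kappa_r(\theta)V^{1-|y|}x!/(x-y)!$, and we take $\kappa_r$ to be smooth and positive.

The parameter ranges over a compact box $\Theta\subset\RR^p$. The true value $\theta_0$ is an interior point, and $\theta_h=\theta_0+h/\sqrt V$. We often omit the superscript $V$.

Consider a process whose jumps of type $j$ have predictable intensity $\mu_j$. A path with finitely many jumps, of types $j_i$ at times $t_i$, has density $\prod_i\mu_{j_i}(t_i)\exp(-\int\sum_j\mu_j\,dt)$. Therefore, if $Q$, $Q'$ and $\bar Q$ have intensities $\mu$, $\mu'$ and $\bar\mu=\sqrt{\mu\mu'}$, then
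\begin{equation}\label{eq:hell}
\sqrt{dQ\,dQ'}=e^{-\Upsilon}\,d\bar Q,\qquad \Upsilon=\frac12\int\sum_j\Big(\sqrt{\mu_j}-\sqrt{\mu'_j}\Big)^2dt .
\end{equation}

\section{Classical scaling and outbreak scaling}\label{sec:scaling}

In both scalings $R^V/V$ is approximated by a solution $n_\theta$ of
\begin{equation}\label{eq:ode}
\dot n=\lambda(\theta,z^*+\Gamma n),
\end{equation}
and $X^V/V$ is approximated by $Z_\theta=z^*+\Gamma n_\theta$. We omit the subscript when $\theta=\theta_0$.

\subsection{Classical scaling}

Here time runs over a fixed interval $[0,T]$. We allow each reaction to be switched on only during a given finite union of intervals. While a reaction is off, its rate is zero in all formulas.

\begin{assumption}\label{ass:classical}
There are $z^*\in\RR^d_{\ge0}$ and $C^2$ functions $\lambda_r(\theta,z)$ such that:
\begin{enumerate}
\item[(a)] $X^V(0)=Vz^*+O(1)$, and $\lambda_r^V(\theta,x)=V\lambda_r(\theta,x/V)+O(1)$ uniformly in $\theta$ and for bounded $x/V$;
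\item[(b)] the set where $\lambda^V_r>0$ does not depend on $\theta$, and on this set $\nabla_\theta\log\lambda^V_r$ is continuous in $\theta$ and bounded uniformly in $\theta$, $x$ and $V$;
\item[(c)] for every $\theta$, equation \eqref{eq:ode} has a solution on $[0,T]$ with $n_\theta(0)=0$ and $Z_\theta\ge0$, and $\lambda_r(\theta_0,Z(t))$ is bounded away from zero while $r$ is on;
\item[(d)] $\sup_\theta E_\theta|R^V(T)|^N\le C_NV^N$ for every $N$.
\end{enumerate}
\end{assumption}

For example, the assumption holds under mass-action kinetics if $z^*$ is positive and the reactants are bounded by conservation laws.

\subsection{Outbreak scaling}

Here time runs over $[0,\infty)$ and the kinetics is mass-action. The species are divided into a set $\A$ of \emph{active} ones and the remaining \emph{passive} ones. Every reaction has exactly one active molecule among its reactants. The limiting rates can then be written as $\lambda(\theta,z)=G(\theta,z)z_\A$, where the matrix $G$ depends only on the passive coordinates of $z$. Let $\Ga$ consist of the active rows of $\Gamma$, and let $A=\Ga G$. This matrix is non-negative off the diagonal, and $\dot Z_\A=AZ_\A$.

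\begin{assumption}\label{ass:outbreak}
We have $X^V(0)=Vz^*+O(1)$, where $z^*_\A=0$ and all passive reactants are positive at $z^*$. The vector $X_\A^V(0)$ is non-zero and does not depend on $V$. Moreover:
\begin{enumerate}
\item[(a)] some linear combination of the species with non-negative coefficients is strictly decreased by every reaction;
\item[(b)] for every $\theta$, the matrix $A(\theta,z^*)$ is irreducible, its Perron eigenvalue $\alpha=\alpha(\theta)$ is positive, and its other eigenvalues have real part less than $\alpha/2$;
\item[(c)] at the end point $z^\infty=Z(+\infty)$ of the orbit defined below, all passive reactants are positive and $A(\theta_0,z^\infty)$ has negative Perron eigenvalue.
\end{enumerate}
\end{assumption}

By (a), at most $CV$ reactions ever occur. The supercritical $SIR$ and $SEIR$ models satisfy the assumption.

The Jacobian of \eqref{eq:ode} at $n=0$ is $K=G(\theta,z^*)\Ga$, which has the same non-zero eigenvalues as $A(\theta,z^*)$. So $\alpha$ is a simple eigenvalue of $K$, with a positive eigenvector $v$, and the other eigenvalues have real part less than $\alpha/2$. The \emph{orbit} of the outbreak is the solution of \eqref{eq:ode} that leaves $0$ in the direction $v$. For $t$ near $-\infty$ it has the Poincar\'e form
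\begin{equation}\label{eq:poincare}
n_\theta(t)=\Phi_\theta(e^{\alpha t}),\qquad \Phi_\theta(0)=0,\qquad \Phi'_\theta(0)\in\RR_{>0}\,v,
\end{equation}
with $\Phi_\theta$ analytic near $0$ and smooth in $\theta$. Indeed, the $k$th Taylor coefficient of $\Phi_\theta$ is obtained from the earlier ones by inverting $k\alpha-K$. These inverses are uniformly bounded for $k\ge2$, so the contraction principle applies to series with small summable coefficients. The orbit is increasing, and by (a) it is bounded and defined on all of $\RR$. We fix its time origin in the next section.

\section{Partial observations}\label{sec:data}

\begin{definition}[Observation scheme]\label{def:scheme}
An observation scheme consists of a matrix $B$ with entries in $\{0,1\}$ and at most one $1$ in each column, and of integer matrices $F_t$ indexed by a set $\TT$ of times. The \emph{data} are
\[
\text{the whole path }BR^V\qquad\text{and}\qquad\text{the snapshots }F_tR^V(t),\quad t\in\TT .
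\]
In the classical scaling $\TT$ is a finite subset of $[0,T]$. In the outbreak scaling $\TT=\ZZ$ and $F_t=F$, with $R^V=0$ at negative times. In that case we require that the rows of $B$ be rows of $F$, and that $F$ have a non-zero row $\chi\ge0$. We call $\chi\cdot R^V$ the \emph{case count}.
\end{definition}

Each row of $B$ is a group of reactions whose times are recorded, without saying which member of the group occurred. We allow $B=0$.

\begin{example}
The count of a species at time $t$ is a snapshot, since $X^V(0)$ is known. Watching some species continuously amounts to grouping the reactions by their effect on these species. Under-reporting is obtained by listing a reaction twice, once as reported and once as unreported. In the classical scaling, an unknown Poisson initial state is produced by a first period in which only the inflows $0\to S$ are on. A Poisson measurement of $S$ is produced by a period in which only $S\to S+M$ is on, followed by a snapshot.
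\end{example}

In the outbreak scaling we fix a small $\delta>0$, depending only on the model (see Lemma~\ref{lem:start}), and normalize the orbit by $\chi\cdot n_\theta(0)=\delta$. A \emph{major outbreak} is the event $\M$ that the case count reaches $\delta V$. On $\M$, let $\tau$ be the first integer time at which $\chi\cdot R^V\ge\delta V$, and define the \emph{offset} $\omega_V$ by
\[
\chi\cdot n(\omega_V)=\chi\cdot R^V(\tau)/V
\]
(with $\omega_V=0$ if there is no solution). The offset is a function of the data. It records where the reporting dates fall on the epidemic curve, and it is random because the early growth is.

Our only condition on the scheme is that the parameter be identifiable in the absence of noise.

\begin{assumption}\label{ass:ident}
Define the \emph{signal} of $\theta$ as $(Bn_\theta,(F_tn_\theta(t))_{t\in\TT})$ in the classical scaling, and as the curve $(Fn_\theta(t))_{t\in\RR}$ in the outbreak scaling. No $\theta\ne\theta_0$ has the same signal as $\theta_0$, and no derivative of the signal at $\theta_0$ in a non-zero direction vanishes identically.
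\end{assumption}

\subsection{Tracked molecules as an observation scheme}\label{sec:cast}

Suppose that each reaction $r$ changes one molecule from a species $S_r$ to a species $S'_r$, any other reactants being catalysts, and that different reactions make different changes. Write the rate as $x_{S_r}a^V_r(\theta,x)$, where $a^V_r(\theta,x)=a_r(\theta,x/V)+O(1/V)$ locally uniformly and $a_r$ is $C^2$.

Tag a fraction $q\in(0,1)$ of the initial molecules of each species. This gives a network with a tagged and an untagged copy of every species and of every reaction. Let $B$ record each tagged reaction separately. Given $BR^V$, the tagged molecule that makes a transition is uniformly distributed among those that can, whatever $\theta$ is. Hence the individual histories of the tagged molecules have the same likelihood ratios as $BR^V$.

\section{Results}\label{sec:results}

\subsection{Asymptotics of the exact likelihood}\label{sec:main}

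Along the solution $n$ at $\theta_0$, let $\lambda(t)$ be the vector of rates and let $J(t)$ be the Jacobian of \eqref{eq:ode}. Let $s_h(t)$ have components $h\cdot\nabla_\theta\log\lambda_r$, the gradient being taken at fixed $z$. Let $\Hs$ be the Hilbert space with norm $\|f\|^2=\int\sum_r\lambda_rf_r^2\,dt$. For an absolutely continuous $w$ with values in $\RR^m$, put
\[
\D w=\frac{\dot w-Jw}{\lambda}.
\]
We call $w$ \emph{invisible} if $Bw\equiv0$ and $F_tw(t)=0$ for all $t\in\TT$.

\begin{definition}[Information]\label{def:info}
Let $\W$ be the space of invisible $w$ with $\dot w\in L^2$ that satisfy the following conditions.
\begin{itemize}
\item In the classical scaling: $w(0)=0$, and $\dot w_r=0$ while $r$ is off.
\item In the outbreak scaling: $\dot w$ has compact support, $w(-\infty)=0$ and $\Ga w(+\infty)=0$.
\end{itemize}
The information matrix $\I$ is defined by
\begin{equation}\label{eq:info}
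\I(h)=\inf_{w\in\W}\|s_h-\D w\|^2 .
\end{equation}
In the outbreak scaling we evaluate $\lambda$, $J$ and $s_h$ along $n(\cdot+\omega)$ and write $\I_\omega$. This is a function of $\omega$ with period one.
\end{definition}

The choice $w=0$ gives the information $\I^{\full}(h)=\|s_h\|^2$ of the complete data. A general $w$ describes a change $\sqrt Vw$ of the reaction counts that the observer cannot see. The infimum measures the part of a change of parameter that cannot be disguised in this way.

Let $L_V(h)$ be the exact likelihood ratio of $\theta_h$ to $\theta_0$ based on the data, in its version that is continuous on $\{h:\theta_h\in\Theta\}$. Set $L_V(h)=0$ if $\theta_h\notin\Theta$.

\begin{theorem}\label{thm:classical}
Suppose that Assumptions~\ref{ass:classical} and \ref{ass:ident} hold, and put $\I_V=\I$. Then $\I$ is positive definite, and there are functions $\Delta_V$ of the data such that, under $P_{\theta_0}$, $\I_V^{-1/2}\Delta_V$ converges in law to a standard normal vector and
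\begin{equation}\label{eq:main}
\sup_{h\in\RR^p}\Big|L_V(h)-e^{h\cdot\Delta_V-\I_V(h)/2}\Big|+\int_{\RR^p}\Big|L_V(h)-e^{h\cdot\Delta_V-\I_V(h)/2}\Big|\,dh\longrightarrow0
\end{equation}
in probability.
\end{theorem}

\begin{theorem}\label{thm:outbreak}
Suppose that Assumptions~\ref{ass:outbreak} and \ref{ass:ident} hold, and put $\I_V=\I_{\omega_V}$. Then $\liminf_VP_{\theta_0}(\M)>0$, and $\I_\omega$ is positive definite and continuous in $\omega$. There are functions $\Delta_V$ of the data such that, under $P_{\theta_0}(\,\cdot\mid\M)$, the vector $\I_V^{-1/2}\Delta_V$ is asymptotically standard normal and independent of $\omega_V$, and \eqref{eq:main} holds in probability.
\end{theorem}

If $F=B$, then $\W$ is invariant under translations and $\I_\omega$ does not depend on $\omega$. The proof uses the data only through their dates relative to $\tau$, so the theorem remains true if the day of the introduction is not recorded.

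\begin{remark}
The theorems give no rate of convergence. They do not cover species that keep a bounded copy number while driving the rest of the system. The bound $\alpha/2$ in Assumption~\ref{ass:outbreak}(b) is the one familiar from urn models \cite{Janson}, and we do not treat the case in which it fails.
\end{remark}

\subsection{Applications of Theorems~\ref{thm:classical} and \ref{thm:outbreak}}\label{sec:applications}

\begin{corollary}\label{cor:mle}
In the setting of either theorem, let $\hat\theta_V$ maximize the exact likelihood over $\Theta$. Then:
\begin{enumerate}
\item[(i)] $\sqrt V(\hat\theta_V-\theta_0)=\I_V^{-1}\Delta_V+o_P(1)$, so $(V\I_V)^{1/2}(\hat\theta_V-\theta_0)$ is asymptotically standard normal;
\item[(ii)] $2\log\sup_hL_V(h)$ is asymptotically chi-squared with $p$ degrees of freedom;
\item[(iii)] for any prior with a bounded density that is continuous and positive at $\theta_0$, the total variation distance between the posterior and $\mathcal N(\hat\theta_V,(V\I_V)^{-1})$ tends to zero in probability.
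\end{enumerate}
\end{corollary}
\begin{proof}
The Gaussian function in \eqref{eq:main} has its maximum at $\I_V^{-1}\Delta_V$. This sequence is tight, and the eigenvalues of $\I_V$ stay in a compact subset of $(0,\infty)$. So the uniform bound gives (i) and (ii), and the $L^1$ bound gives (iii).
\end{proof}

The expansion in (i) is the one that characterizes efficient estimators in the convolution theorem, see \cite[Chapter 8]{vdV}. For outbreaks the mixed normal version \cite{Jeg} applies along any subsequence on which $\omega_V$ converges in law.

\begin{example}[Daily counts in the $SIR$ model]
Consider $S+I\to2I$ with rate constant $\beta/V$ and removal of infectives at rate $\gamma$. Start with $V$ susceptibles and one infective. Each removal is reported with probability $\pi$, and the data are the daily numbers of reports. Let $\theta=(\beta,\gamma,\pi)$ range over a box in which $\beta>\gamma>0$ and $0<\pi<1$.

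Assumption~\ref{ass:outbreak} holds with $\A=\{I\}$: every reaction decreases $2x_S+x_I$, and the final size equation gives $z^\infty_S>0$ and $\beta z_S^\infty<\gamma$. The signal $y=\chi\cdot n_\theta$ solves
\[
\dot y=\gamma\pi-\gamma y-\gamma\pi e^{-ky},\qquad k=\beta/(\gamma\pi).
\]
It therefore determines the right-hand side on an interval, and with it $\gamma\pi$, $\gamma$ and $k$. The same holds for derivatives, because $1$, $y$, $e^{-ky}$ and $ye^{-ky}$ are linearly independent. So Assumption~\ref{ass:ident} holds, and Corollary~\ref{cor:mle} applies to the three parameters jointly.
\end{example}

The linear noise approximation under $\theta_h$ is the solution of
\begin{equation}\label{eq:lna}
d\eta=(J\eta+\lambda s_h)\,dt+\sqrt\lambda\,dW,
\end{equation}
where $W$ is a standard Brownian motion in $\RR^m$. In the classical scaling $\eta(0)=0$. Suppose that $B=0$, and let $Y_V$ be the vector of all snapshots. Let $y(\theta)$ be the signal, with Jacobian $\dot y$ at $\theta_0$. Let $\Sigma(\theta)$ be the covariance of $(F_t\eta(t))_{t\in\TT}$ when \eqref{eq:lna} is formed at $\theta$. The \emph{linear noise likelihood} is the density of $\mathcal N(Vy(\theta),V\Sigma(\theta))$ at $Y_V$.

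\begin{corollary}\label{cor:lna}
In the setting of Theorem~\ref{thm:classical}, suppose that $B=0$ and that $\Sigma(\theta)$ is invertible for all $\theta$. Then $\I=\dot y^\top\Sigma(\theta_0)^{-1}\dot y$, and the linear noise likelihood ratio satisfies \eqref{eq:main} with the same $\Delta_V$ as the exact one. In particular, the two maximizers differ by $o_P(V^{-1/2})$, and the two posteriors merge in total variation.
\end{corollary}

The proof is at the end of Appendix~\ref{sec:proofs}.

\subsection{The information in single-molecule trajectories}\label{sec:tracked}

Take a network as in Section~\ref{sec:cast}, with all reactions always on. Suppose that it satisfies Assumption~\ref{ass:classical}, and Assumption~\ref{ass:ident} for complete data. The doubled network inherits both assumptions, since its signal is $qn_\theta$. So Theorem~\ref{thm:classical} applies to the histories of the tagged molecules. Let $\I^q$ be their information.

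In the approximation of \cite{CR}, these histories are independent Markov chains with jump rates $a_r(\theta,Z_\theta(t))$. The DSA likelihood is the likelihood of that model. Its Fisher information is $Vq\,\I^{\dsa}$ to leading order, where
\[
\I^{\dsa}(h)=\int_0^T\sum_r\lambda_r\Big(h\cdot\nabla_\theta\big[\log a_r(\theta,Z_\theta(t))\big]\Big)^2dt .
\]

\begin{proposition}\label{prop:dsa}
For each $h\neq0$ there is a measure $\nu_h$ on a compact subset of $(0,\infty)$, with mass $\I^{\full}(h)$ and first moment $\I^{\dsa}(h)$, such that for all $q\in(0,1)$
\begin{equation}\label{eq:Iq}
\I^q(h)=\int\frac{qx}{1-q+qx}\,\nu_h(dx).
\end{equation}
Consequently $\I^q=q\,\I^{\dsa}+O(q^2)$ as $q\to0$, and
\begin{equation}\label{eq:over}
\frac{q\,\I^{\dsa}(h)}{\I^q(h)}\ge1-q+q\,\frac{\I^{\dsa}(h)}{\I^{\full}(h)} .
\end{equation}
\end{proposition}
\begin{proof}
An invisible $w$ has only untagged components, and these are unconstrained. Regard it as a function for the original network, and put
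\[
b_r=(s_h)_r+\nabla_z\log a_r\cdot\Gamma w,\qquad (\D_0w)_r=\frac{\dot w_r}{\lambda_r}-\frac{(\Gamma w)_{S_r}}{Z_{S_r}} .
\]
In the original network $s_h-\D w=b-\D_0w$. In the doubled network, the tagged reactions have rates $q\lambda$ and residual $b$. The untagged ones have rates $(1-q)\lambda$ and residual $b-\D_0w/(1-q)$. Expanding the squares gives
\[
\I^q(h)=\inf_w\Big\{\|s_h-\D w\|^2+\frac q{1-q}\|\D_0w\|^2\Big\}.
\]
Both $\D$ and $\D_0$ are isomorphisms from $\{w\in H^1:w(0)=0\}$ onto $\Hs$, since they are inverted by solving linear differential equations. Let $U=\D_0\D^{-1}$, and let $\nu_h$ be the spectral measure of $U^*U$ at $s_h$. Minimizing over $\D w$ gives \eqref{eq:Iq}.

The mass of $\nu_h$ is $\|s_h\|^2$. The function $w=\D^{-1}s_h$ equals $h\cdot\nabla_\theta n_\theta$ and satisfies $\D_0w=b$, so the first moment is $\|b\|^2=\I^{\dsa}(h)$. Finally, \eqref{eq:over} is Jensen's inequality for the concave integrand in \eqref{eq:Iq}.
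\end{proof}

\begin{example}
In the $SI$ model \eqref{eq:SI} take $\theta=\log\beta$. Changing $\theta$ rescales time, so the derivative of the log-hazard is $1+\beta t\,s(t)$. Hence
\[
\I^{\full}=\int_0^T(-\dot s)\,dt<\int_0^T(-\dot s)(1+\beta ts)^2\,dt=\I^{\dsa}.
\]
By \eqref{eq:over}, for every $q\in(0,1)$ the variance reported by the DSA likelihood is smaller than that of any regular estimator. Since $(1+\rho)\beta t=\log\frac{1+\rho-s}{\rho s}$, the ratio $\I^{\dsa}/\I^{\full}$ grows like $\frac13\log^2(1/\rho)$ if we let $T\to\infty$ and then $\rho\to0$. So a small initial number of infectives, which is where \cite{CR} observed a discrepancy in the fluctuations, also makes the independence assumption misleading for inference.
\end{example}

\appendix

\section{Proofs}\label{sec:proofs}

We treat the two scalings together. In the classical one, $\M$ is the whole sample space and $\omega_V=0$. Let $\PP_h$ be the measure $P_{\theta_h}(\,\cdot\cap\M)/P_{\theta_0}(\M)$ restricted to the data, and let $\EE_h$ be the integral with respect to it. Then $\PP_0$ is a probability measure and $L_V(h)=d\PP_h/d\PP_0$. The theorems will follow from an upper bound on the information (Lemma~\ref{lem:upper}), a lower bound (Lemma~\ref{lem:lower}) and the existence of tests (Lemma~\ref{lem:tests}).

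\subsection{Estimates for the reaction counts}

The first lemma is a form of Kurtz's limit theorems \cite[Chapter 11]{EK}.

\begin{lemma}\label{lem:fluid}
Fix a bounded interval $[a,b]$ and a small $\varepsilon_*>0$.
\begin{enumerate}
\item[(i)] Let $R$ be a counting process with $R(a)$ given. Suppose that its intensities are $V\lambda(\theta,z^*+\Gamma R/V)+O(\sqrt V)$ as long as $|R/V-n_\theta|\le\varepsilon_*$. Then, for every $N$ and uniformly in $\theta$,
\[
E\Big[\Big(\varepsilon_*\wedge\sup_{[a,b]}|R/V-n_\theta|\Big)^N\Big]\le C_N\big(|R(a)/V-n_\theta(a)|+V^{-1/2}\big)^N .
\]
\item[(ii)] Let $R$ evolve with parameter $\theta_h$, and put $\eta^V=\sqrt V(R/V-n)$. If $\eta^V(a)$ is deterministic and converges, then $\eta^V$ converges in law on $[a,b]$ to the solution of \eqref{eq:lna} started at the limit.
\end{enumerate}
\end{lemma}
\begin{proof}
Stop when $|R/V-n_\theta|$ exceeds $\varepsilon_*$. By Burkholder's inequality, the supremum of the compensated process is $O(\sqrt V)$ in every $L^N$. Gronwall's inequality then gives (i).

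In (ii), part (i) shows that $\sup|\eta^V|$ is tight. By Taylor's formula the drift of $\eta^V$ is $J\eta^V+\lambda s_h+o_P(1)$. Its martingale part converges to $\int\sqrt\lambda\,dW$ by the martingale central limit theorem, and the solution of a linear integral equation depends continuously on its forcing term.
\end{proof}

The rest of this subsection concerns the outbreak scaling. Let $\varrho(t)=|Z_\A(t)|$, and let $-\alpha'$ be the Perron eigenvalue of $A(\theta_0,z^\infty)$. Then
\begin{equation}\label{eq:rho}
\lambda_r\asymp Z_i\asymp\varrho\quad(i\in\A),\qquad J=G\Ga+O(\varrho),\qquad
\varrho(t)\asymp\begin{cases}e^{\alpha t},&t\le0,\\ e^{-\alpha't},&t\ge0.\end{cases}
\end{equation}
Indeed, the non-zero entries of $G$ are bounded above and below along the orbit. Irreducibility gives $Z_i(t+1)\ge c\varrho(t)\ge c'\varrho(t+1)$, and the first two claims follow. The estimate for $t\le0$ comes from \eqref{eq:poincare}. For $t\geq0$, the logarithmic derivative of the product of $Z_\A$ with the left Perron vector of $A(\theta_0,z^\infty)$ is $-\alpha'+O(|Z-z^\infty|)$. So $\varrho$ decays exponentially. The error term is then integrable, which gives the exact rate.

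For $0<\varepsilon\le\delta$, let $\sigma_\varepsilon$ be the first time that $\chi\cdot R\ge\varepsilon V$. Let $t_\varepsilon$ be the time at which the case count of the orbit equals $\varepsilon$. In the next lemma the rate constants $\kappa$ range over a small compact neighbourhood of $\kappa(\Theta)$, on which Assumption~\ref{ass:outbreak}(b) still holds, and $n_\kappa$ is the corresponding orbit.

\begin{lemma}\label{lem:start}
If $\delta$ is small enough, the following hold with constants that do not depend on $\varepsilon$.
\begin{enumerate}
\item[(i)] For every $N$,
\[
\limsup_{V\to\infty}\ \sup_\kappa\ V^{-N}E\big[|R(\sigma_\varepsilon)-Vn_\kappa(t_\varepsilon)|^{2N};\,\sigma_\varepsilon<\infty\big]\le C_N\varepsilon^N .
\]
\item[(ii)] $\liminf_VP_{\theta_0}(\M)>0$.
\item[(iii)] Let $\kappa_V=\kappa(\theta_0)+O(V^{-1/2})$. Then (i) holds under $\kappa_V$ with the orbit of $\theta_0$ as centring. Moreover, the laws under $\kappa_V$ and $\kappa(\theta_0)$ of the path stopped at $\sigma_\varepsilon$ are within $C\sqrt\varepsilon+o(1)$ in total variation.
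\end{enumerate}
\end{lemma}
\begin{proof}
All choices below can be made locally uniformly in $\kappa$. Let $u>0$ be the left Perron vector of $A$ at $z^*$, and scale $v$ so that $u\cdot\Ga v=1$. Near $0$ the orbit is part of a smooth invariant curve $\Psi(y)$ parametrized by $y=u\cdot\Ga n$, with $\Psi(0)=0$ and $\Psi'(0)=v$. Put
\[
H=u\cdot X_\A,\qquad y=u\cdot\Ga R/V=(H-H(0))/V,\qquad D=R-V\Psi(y).
\]
The vector $D$ lies in the hyperplane $\{x:u\cdot\Ga x=0\}$. This hyperplane is invariant under $K$ and carries the eigenvalues other than $\alpha$. Choose on it a Euclidean norm $|\cdot|_*$ with $\langle x,Kx\rangle_*\le\gamma|x|_*^2$, where $0<\gamma<\alpha/2$.

Let $\mathcal L$ be the generator, let $\varepsilon_0$ be small and let $V$ be large. Write $\lambda(n)$ for the right-hand side of \eqref{eq:ode}. While $|R|\le\varepsilon_0V$, the intensities are $V\lambda(R/V)+O(1)$, their sum is $\asymp H$, and the jumps of $H$ and $D$ are bounded. Moreover
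\begin{equation}\label{eq:drifts}
\mathcal LH=(\alpha+O(\varepsilon_0))H,\qquad \mathcal LD=KD+O(\varepsilon_0|D|_*+1).
\end{equation}
For the second formula, note that $\mathcal LD=(\mathrm{Id}-\Psi'(y)u^\top\Ga)\,V\lambda(R/V)+O(1)$. The first term vanishes when $R/V$ is replaced by $\Psi(y)$, because the curve is invariant, and $V\lambda(R/V)-V\lambda(\Psi(y))=(K+O(\varepsilon_0))D$.

Let $H_j$ and $D_j$ be the values after $j$ reactions. By \eqref{eq:drifts}, each reaction increases $H$ by at least $c$ in conditional mean. Azuma's inequality gives
\begin{equation}\label{eq:azuma}
P(\text{at least $j$ reactions occur and }H_j\le cj/2)\le e^{-c'j},\qquad j\le\varepsilon_0V .
\end{equation}
Fix $\vartheta\in(\gamma/\alpha,1/2)$, and take $\varepsilon_0$ so small that $\vartheta\alpha-\gamma$ dominates the terms $O(\varepsilon_0)$. For an integer $N$ with $N(1-2\vartheta)\ge1$, put
\[
f=|D|_*^{2N}(1+H)^{-2N\vartheta}.
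\]
If $H$ exceeds a large constant $H_*$, then \eqref{eq:drifts}, Taylor's formula and Young's inequality give
\[
\mathcal Lf\le(1+H)^{-2N\vartheta}\Big(-c|D|_*^{2N}+C|D|_*^{2N-1}+CH\big(1+|D|_*^{2N-2}\big)\Big)\le CH^{N(1-2\vartheta)} .
\]
If $0<H\le H_*$, then $\mathcal Lf\le C(1+|R|)^{2N}$. Divide by the total intensity and use $H_j\le C(1+j)$. We find that reaction number $j+1$ increases $f$, in conditional mean, by at most
\[
C(1+j)^{N(1-2\vartheta)-1}+C(1+j)^{2N}\mathbf 1_{\{H_j\le H_*\}} .
\]
By \eqref{eq:azuma}, the expectations of the second terms have a bounded sum. So for every stopping index $\iota\le j\le\varepsilon_0V$ we have $Ef_\iota\le C(1+j)^{N(1-2\vartheta)}$, and hence
\begin{equation}\label{eq:Dmoment}
E|D_\iota|_*^{2N}\le C(1+j)^N .
\end{equation}
Smaller $N$ follow from Jensen's inequality.

Since $v>0$, the function $\chi\cdot\Psi$ has derivative at least $c$ near $0$. As $y\ge-C/V$, this gives $|R|\le C_1(\chi\cdot R+|D|_*+1)$. Let $j=\lceil2C_1\varepsilon V\rceil$, and choose $\delta$ so that $j\le\varepsilon_0V$. If $j$ reactions occur and the case count is still below $\varepsilon V$, then $|D_j|_*\ge\varepsilon V-1$. By \eqref{eq:Dmoment}, this event has probability $O(V^{-N})$ for every $N$. It does not contribute to (i), because $|R|\le CV$. Outside it, $\sigma_\varepsilon$ is infinite or is one of the first $j$ reaction times. In the latter case $\chi\cdot R(\sigma_\varepsilon)=\varepsilon V+O(1)$, so $|R(\sigma_\varepsilon)-Vn_\kappa(t_\varepsilon)|\le C(|D|_*+1)$. Now \eqref{eq:Dmoment} gives (i).

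For fixed $k$, the first $k$ reactions converge in law to those of a multitype branching process with growth matrix $A(\theta_0,z^*)$. This process survives with positive probability. By \eqref{eq:azuma}, the probability that the system stops between its $k$th and its $\lfloor\varepsilon_0V\rfloor$th reaction is at most $Ce^{-c'k}$. Together with the previous paragraph, this proves (ii).

The point $n_\kappa(t_\varepsilon)$ is smooth in $(\kappa,\varepsilon)$ and vanishes at $\varepsilon=0$. It therefore moves by $O(\varepsilon V^{-1/2})$ when $\kappa(\theta_0)$ is replaced by $\kappa_V$, which proves the first part of (iii). For the second part, apply \eqref{eq:hell} to the paths stopped at the $j$th reaction. Here $\Upsilon\le CV^{-1}\int\sum_r\bar\mu_r\,dt$, and the last integral has $\bar Q$-mean at most $j$. So the affinity is at least $1-C\varepsilon-o(1)$, and the total variation distance is at most $C\sqrt\varepsilon+o(1)$.
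\end{proof}

We will use the following consequence of the two lemmas, under any $\kappa_V$ as in (iii). On $\{\sigma_\varepsilon<\infty\}$, let $\omega'\in[0,1)$ be the fractional part of $t_\varepsilon-\sigma_\varepsilon$. Translate the calendar by the integer that moves $\sigma_\varepsilon$ to $t_\varepsilon-\omega'$. From this time on, $R/V$ follows $n(\cdot+\omega')$ on bounded intervals, up to $O_P(V^{-1/2})$. In particular,
\begin{equation}\label{eq:phase}
P\big(\{\sigma_\varepsilon<\infty\}\setminus\M\big)\to0,\qquad \omega_V=\omega'+o_P(1)\pmod 1\quad\text{on }\M .
\end{equation}

\subsection{The dual form of the information}

A \emph{reading} is a finite sum $\ell(w)=\sum_ic_i\cdot w(t_i)$ in which each $c_i$ lies in the row space of $B$ or, if $t_i\in\TT$, in that of $F_{t_i}$. Thus $w$ is invisible exactly when all its readings vanish.

In the classical scaling put $\ell^\circ=\ell$. In the outbreak scaling, fix $\omega$ and let $n$ stand for $n(\cdot+\omega)$ until the end of Lemma~\ref{lem:dual}. Put
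\[
\ell^\circ(w)=\ell\Big(w-\frac{\chi\cdot w(0)}{\chi\cdot\dot n(0)}\,\dot n\Big).
\]
This is again a reading. It vanishes on $\dot n$, which is the solution of $\D w=0$ that corresponds to a shift of time.

Write $\ell^\circ(w)=\sum_ic_i\cdot w(t_i)$, let $\Pi(t,s)$ be the propagator of $\dot w=Jw$, and set $g_\ell(t)=\sum_{t_i>t}\Pi(t_i,t)^\top c_i$. By variation of constants,
\begin{equation}\label{eq:rep}
\ell^\circ(w)=g_\ell(a)\cdot w(a)+\int_a^\infty g_\ell\cdot(dw-Jw\,dt),\qquad a<\min_it_i .
\end{equation}
In the classical scaling we use this with $a=0$ and $w(0)=0$. Let $\hat s_h$ be the orthogonal projection of $s_h$ on $(\D\W)^\perp$, so that $\I(h)=\|\hat s_h\|^2$.

\begin{lemma}\label{lem:dual}
The functions $g_\ell$ form a dense subspace of $(\D\W)^\perp$. In the outbreak scaling there is $\gamma<\alpha/2$ with $|g_\ell(t)|\le C_\ell\,e^{\gamma|t|}$, locally uniformly in $\omega$, and $\I_\omega$ is continuous in $\omega$.
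\end{lemma}
\begin{proof}
In the classical scaling, every $f\in\Hs$ equals $\D w$ for a unique $w$ with $w(0)=0$ and $\dot w_r=0$ while $r$ is off. By \eqref{eq:rep}, $\langle g_\ell,f\rangle=\ell(w)$. So $f$ is orthogonal to all $g_\ell$ exactly when $w\in\W$.

Now consider the outbreak scaling. For $t<\min_it_i$ we have $\dot g_\ell=-J^\top g_\ell$ and $g_\ell\cdot\dot n=\ell^\circ(\dot n)=0$. As $t\to-\infty$, $J=K+O(e^{\alpha t})$, and the direction of $\dot n$ is that of $v$ up to $O(e^{\alpha t})$. So $g_\ell$ is within $O(e^{\alpha t}|g_\ell|)$ of the hyperplane $v^\perp$. This hyperplane is invariant under $K^\top$ and carries the eigenvalues other than $\alpha$. Gronwall's inequality, applied backwards in time, gives the bound on $g_\ell$.

Since $g_\ell$ vanishes for large $t$, it belongs to $\Hs$ by \eqref{eq:rho}. Letting $a\to-\infty$ in \eqref{eq:rep},
\begin{equation}\label{eq:rep2}
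\ell^\circ(w)=\langle g_\ell,\D w\rangle\qquad\text{if }\D w\in\Hs\text{ and }w(t)=O(e^{\alpha t/2})\text{ as }t\to-\infty .
\end{equation}
In particular $g_\ell\perp\D\W$. It remains to show that any $f\in\Hs$ orthogonal to all $g_\ell$ lies in the closure of $\D\W$. We first solve $\D w=f$ with control at both ends. Put $\tilde f=\sqrt\lambda f\in L^2$.

\emph{The left end.} The function $x=e^{-\alpha t/2}w$ must satisfy
\[
\dot x-(K-\alpha/2)x=(J-K)x+e^{-\alpha t/2}\sqrt\lambda\,\tilde f .
\]
The last term is square integrable on $(-\infty,0]$. The matrix $K-\alpha/2$ has no eigenvalue on the imaginary axis. So, by the Fourier transform, the operator on the left is invertible from $H^1(\RR)$ to $L^2(\RR)$. Cut off both terms on the right to $(-\infty,-T_0]$, with $T_0$ so large that $J-K$ is a small perturbation there. We obtain a solution in $H^1(-\infty,-T_0)$, and we extend $w$ to $\RR$ by the differential equation. Then $w=O(e^{\alpha t/2})$ at $-\infty$, and
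\begin{equation}\label{eq:left}
(|w|+|\dot w|)/\sqrt\varrho\in L^2(-\infty,0).
\end{equation}

\emph{The right end.} By \eqref{eq:rho}, $\xi=\Ga w$ satisfies $\dot\xi=A\xi+O(\varrho|w|+\sqrt\varrho\,|\tilde f|)$. The propagator of $A$ is non-negative and maps $Z_\A(s)$ to $Z_\A(t)$, so its norm is at most $C\varrho(t)/\varrho(s)$. Hence, for $t\ge0$,
\[
\frac{|\xi(t)|}{\sqrt{\varrho(t)}}\le Ce^{-\alpha't/2}+C\int_0^te^{-\alpha'(t-s)/2}\big(\sqrt\varrho\,|w|+|\tilde f|\big)(s)\,ds,
\qquad |\dot w|\le C\big(|\xi|+\varrho|w|+\sqrt\varrho\,|\tilde f|\big).
\]
With $m(t)=1+\sup_{[0,t]}|w|$, these bounds give $|\xi|\le C\sqrt\varrho\,m$ and $|\dot w|\le C\sqrt\varrho\,(1+|\tilde f|)\,m$. So $m$ is bounded, by Gronwall's inequality. It follows that $w(\infty)$ exists and that $\Ga w(\infty)=0$. By Young's convolution inequality, $\xi/\sqrt\varrho\in L^2(0,\infty)$, and therefore $\dot w/\sqrt\varrho\in L^2(0,\infty)$. A second application gives
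\begin{equation}\label{eq:right}
(|w-w(\infty)|+|\dot w|)/\sqrt\varrho\in L^2(0,\infty).
\end{equation}

\emph{Truncation.} The function $\dot n$ also satisfies \eqref{eq:left} and \eqref{eq:right}. Subtracting a multiple of it, we may assume $\chi\cdot w(0)=0$. By \eqref{eq:rep2}, $\ell(w)=\ell^\circ(w)=\langle g_\ell,f\rangle=0$ for every reading, so $w$ is invisible. Hence so is the constant $w(\infty)$.

Let $\psi_k$ equal $1$ on $[-k,k]$, vanish outside $[-k-1,k+1]$ and be linear in between. Put $w_k=\psi_kw$ for $t\le0$, and $w_k=w(\infty)+\psi_k(w-w(\infty))$ for $t\ge0$. Then $w_k\in\W$, and $\D w_k\to f$ in $\Hs$ by \eqref{eq:left} and \eqref{eq:right}. This proves the density.

We now have two formulas,
\[
\I_\omega(h)=\inf_{w\in\W}\|s_h-\D w\|^2=\sup_\ell\big(2\langle g_\ell,s_h\rangle-\|g_\ell\|^2\big).
\]
Neither $\W$ nor the set of readings depends on $\omega$. For fixed $w$ and $\ell$, both expressions are continuous in $\omega$ by dominated convergence. So $\I_\omega(h)$ is both upper and lower semicontinuous.
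\end{proof}

\begin{lemma}\label{lem:ident}
The matrices $\I$ and $\I_\omega$ are positive definite. In the outbreak scaling, there are $k_0$ and $c>0$ such that $S(\theta,\omega)=(Fn_\theta(k+\omega))_{|k|\le k_0}$ satisfies
\[
|S(\theta,\omega')-S(\theta_0,\omega)|\ge c|\theta-\theta_0|\qquad\text{for all }\theta\in\Theta\text{ and }\omega,\omega'\in[-1,2].
\]
In the classical scaling the same holds for a finite set $S(\theta)$ of coordinates of the signal.
\end{lemma}
\begin{proof}
We give the proof for outbreaks. The classical case uses only the last two paragraphs, without $\omega$ and with the signal read at rational times and at $\TT$.

We first show that sampling on a grid preserves identifiability. Suppose that $Fn_\theta(k+\omega')=Fn(k+\omega)$ for all integers $k$. By \eqref{eq:poincare}, letting $k\to-\infty$ in the case count gives $\alpha(\theta)=\alpha(\theta_0)$. Both sides are then analytic functions of $x=e^{\alpha k}$ near $0$, and they agree on a sequence tending to $0$. Orbits are real analytic in time, so the identity holds for all real $k$. The normalization gives $\omega'=\omega$, and Assumption~\ref{ass:ident} gives $\theta=\theta_0$.

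Next, let $\zeta_h=h\cdot\nabla_\theta n_\theta$ at $\theta_0$, and suppose that $F(\zeta_h+e\dot n)$ vanishes on $\omega+\ZZ$ for some real $e$. For $t$ near $-\infty$ and $x=e^{\alpha t}$,
\[
\zeta_h+e\dot n=h\cdot\nabla_\theta\Phi(x)+\big(t\,h\cdot\nabla\alpha+e\alpha\big)\,x\Phi'(x).
\]
The term of order $tx$ in the case count forces $h\cdot\nabla\alpha=0$. What remains is analytic in $x$, so $F(\zeta_h+e\dot n)$ vanishes for all $t$. The case count at $t=0$ gives $e=0$, and Assumption~\ref{ass:ident} gives $h=0$.

If the stated inequality fails, then for each $j$ there are $\theta_j\neq\theta_0$, $\omega_j$ and $\omega_j'$ for which the coordinates with $|k|\le j$ differ by at most $|\theta_j-\theta_0|/j$. Pass to a convergent subsequence. By the first step, $\theta_j\to\theta_0$ and $\omega_j'-\omega_j\to0$. Divide by $|\theta_j-\theta_0|+|\omega'_j-\omega_j|$ and pass to a further subsequence. This gives a non-zero direction $(h,e)$ that contradicts the second step.

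Finally, $\D\zeta_h=s_h$, and $\zeta_h=O(|t|e^{\alpha t})$ at $-\infty$. If $\I_\omega(h)=0$, then \eqref{eq:rep2} gives $\ell^\circ(\zeta_h(\cdot+\omega))=0$ for every reading. So $F(\zeta_h+e\dot n)$ vanishes on $\omega+\ZZ$ for some $e$, and $h=0$.
\end{proof}

\subsection{An upper bound on the information}

\begin{lemma}\label{lem:upper}
For every $h$, $\ \liminf_V\big(\aff(\PP_0,\PP_h)-\EE_0\,e^{-\I_V(h)/8}\big)\ge0$.
\end{lemma}
\begin{proof}
\emph{Step 1: simple elements of $\W$.} Let $e_r$ be the unit vectors of $\RR^m$. Add a void reaction $\emptyset$, which is always on, with $e_\emptyset=0$. Divide the reactions into blocks: the supports of the rows of $B$, and one more block made of $\emptyset$ and all remaining reactions. A \emph{swap} is an ordered pair $(r,r')$ of distinct members of a block.

Call $w\in\W$ \emph{simple} if the following holds. There is a finite partition of a bounded interval, containing all snapshot and switching times in that interval, such that $w$ is linear on each piece and constant on each side of the interval. The increment of $w$ on each piece is $\sum c_{rr'}(e_{r'}-e_r)$, where the sum is over swaps of reactions that are on and the coefficients are non-negative rationals.

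The infimum in \eqref{eq:info} may be restricted to simple $w$. Indeed, linear interpolation on fine partitions preserves all constraints and approximates $\dot w$ in $L^2$. Since $Bw\equiv0$, the increments can be written as above with real coefficients. Adding a constant to both $c_{rr'}$ and $c_{r'r}$ makes them positive. The remaining constraints, namely $F_tw(t)=0$ and, for outbreaks, $\Ga w(\infty)=0$, are homogeneous linear equations with integer coefficients. So their rational solutions are dense among their real ones.

\emph{Step 2: the coupling.} Fix a simple $w$ and an interval $[a,b]$ containing its partition. Suppose that $R(a)=R'(a)=Vn(a)+o(V)$. We let the pair $(R,R')$ make two kinds of jump. A \emph{common jump} $r$ adds $e_r$ to both components. A swap $(r,r')$ adds $e_r$ to $R$ and $e_{r'}$ to $R'$.

Let $M_V$ be the largest multiple of the common denominator of the coefficients that does not exceed $\sqrt V$. On a piece of length $l$, the swap $(r,r')$ has a \emph{quota} $c_{rr'}M_V$. It has intensity
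\[
\mu_{rr'}=(1+V^{-1/8})\,c_{rr'}M_V/l
\]
until the quota is filled, and intensity zero for the rest of the piece. These intensities are the same under two laws $Q$ and $Q'$. The common jumps have intensities
\[
\mu_r=\lambda^V_r(\theta_0,X)-\sum_{r'}\mu_{rr'}\quad\text{under }Q,\qquad
\mu'_r=\lambda^V_r(\theta_h,X')-\sum_{r'}\mu_{r'r}\quad\text{under }Q',
\]
where $X$ and $X'$ are the states determined by $R$ and $R'$.

The coupling \emph{fails} if $R/V$ leaves a small fixed tube around $n$, or if a piece ends with an unfilled quota. Before failure $|R'-R|\le C\sqrt V$, so for large $V$ the intensities $\mu_r$ and $\mu'_r$ of the reactions that are on are $\asymp V$. After failure, let $R$ continue alone under $Q$, and $R'$ alone under $Q'$, each with its own rates. Then $R$ evolves with parameter $\theta_0$ under $Q$, and $R'$ evolves with parameter $\theta_h$ under $Q'$.

Let $\mathcal G$ be the event that the coupling does not fail. Every jump preserves $BR=BR'$. On $\mathcal G$ we also have $R'-R=M_Vw$ at all partition points. So on $\mathcal G$ the two components produce exactly the same data. By the properties of the affinity and by \eqref{eq:hell}, the affinity between the two laws of the data is at least
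\begin{equation}\label{eq:affbound}
\int_{\mathcal G}\sqrt{dQ\,dQ'}=E_{\bar Q}\big[e^{-\Upsilon};\mathcal G\big].
\end{equation}

Under $\bar Q$ the swaps keep their intensities. Without the quota, the number of swaps of a given type on a piece would be Poisson. Its mean exceeds the quota by an amount of order $V^{3/8}$, while its standard deviation is of order $V^{1/4}$. Moreover, Lemma~\ref{lem:fluid}(i) applies to $R$. Hence $\bar Q(\mathcal G)\to1$, each positive quota is filled within time $o_P(1)$ of the end of its piece, and
\[
R/V\to n,\qquad (R'-R)/\sqrt V\to w
\]
uniformly in probability. The ratio $(\mu'_r-\mu_r)/\sqrt V$ is bounded before failure. Outside a set of times of length $o_P(1)$, Taylor's formula gives
\[
\frac{\mu'_r-\mu_r}{\sqrt V}=(\lambda s_h+Jw-\dot w)_r+o_P(1),\qquad \frac{\mu_r}V=\lambda_r+o_P(1).
\]
Therefore the contribution of $[a,b]$ to $\Upsilon$ converges in $\bar Q$-probability to
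\begin{equation}\label{eq:cost}
\frac18\int_a^b\sum_r\lambda_r\,(s_h-\D w)_r^2\,dt\le\frac18\|s_h-\D w\|^2 .
\end{equation}
With $[a,b]=[0,T]$, this proves the lemma in the classical scaling.

\emph{Step 3: outbreaks.} Fix $\epsilon>0$. By continuity and compactness, there is a finite family of simple $w$ such that, for every $\omega\in[0,1]$, one of them satisfies $\|s_h-\D w\|^2\le\I_\omega(h)+\epsilon$. Take integers $a<0<b$ such that $[a,b]$ contains all their partitions, and choose $\varepsilon$ so that $t_\varepsilon=a-1$.

Until $\sigma_\varepsilon$ we use only common jumps. At $\sigma_\varepsilon$ we translate the calendar as described before \eqref{eq:phase}, and we select the $w$ that suits $\omega'$. We use Step 2 on $[a,b]$, and only common jumps outside $[a,b]$. After $b$, the coupling fails if $X/V$ leaves a small fixed neighbourhood of $z^\infty$. We include $\{\sigma_\varepsilon<\infty\}$ in $\mathcal G$.

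On $\mathcal G$, the difference $R'-R=M_Vw(b)$ is constant after $b$ and is annihilated by $F$ and by $\Ga$. So the complete records of data agree, and both belong to $\M$. Hence \eqref{eq:affbound} is a lower bound for $P_{\theta_0}(\M)\aff(\PP_0,\PP_h)$.

Before $a$ the two states are equal. After $b$ they have the same active counts, and their passive reactants are of order $V$ and differ by $O(\sqrt V)$. In both periods $\mu'_r=\mu_r(1+O(V^{-1/2}))$. So these periods contribute at most $CV^{-1}\int\sum_r\bar\mu_r\,dt$ to $\Upsilon$.

We claim that few reactions occur in them. Before $a$, the law $\bar Q$ is mass-action with rate constants $\sqrt{\kappa(\theta_0)\kappa(\theta_h)}$. By Lemmas~\ref{lem:fluid} and \ref{lem:start}, on $\{\sigma_\varepsilon<\infty\}$ at most $Ce^{\alpha a}V$ reactions occur before $a$, up to an event of vanishing probability. After $b$, consider the product of $X_\A$ with the left Perron vector of $A(\theta_0,z^\infty)$. It is non-negative, and until failure each reaction decreases it by at least $c$ in conditional mean. So the expected number of further reactions, given the state at $b$, is at most $C\varrho(b)V+o_P(V)$. Failure after $b$ would require at least $cV$ reactions.

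Take $-a$ and $b$ large. Then, apart from an event of probability at most $\epsilon$, on $\{\sigma_\varepsilon<\infty\}$ there is no failure and each outer period contains fewer than $\epsilon^2V$ reactions. The total intensity integrated up to the $j$th reaction has mean at most $j$. By Markov's inequality, the outer periods contribute at most $C\epsilon$ to $\Upsilon$, apart from a further event of probability $C\epsilon$.

The limit \eqref{eq:cost} holds along every convergent sequence of values of $\omega'$, so it holds uniformly in $\omega'$. We conclude that
\[
P_{\theta_0}(\M)\aff(\PP_0,\PP_h)\ge E_{\bar Q}\big[e^{-\I_{\omega'}(h)/8};\,\sigma_\varepsilon<\infty\big]-C\epsilon-o(1).
\]
By Lemma~\ref{lem:start}(iii), replacing $\bar Q$ by $P_{\theta_0}$ costs $C\sqrt\varepsilon+o(1)$. By \eqref{eq:phase} and the continuity of $\I_\omega$, we may then replace $\omega'$ by $\omega_V$ and $\{\sigma_\varepsilon<\infty\}$ by $\M$. Both $\epsilon$ and $\varepsilon$ can be taken arbitrarily small.
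\end{proof}

\subsection{A lower bound on the information, and tests}

\begin{lemma}\label{lem:lower}
There are functions $\Delta_V$ of the data such that, for every $h\in\mathbb Q^p$ and every bounded continuous $\varphi$ on $(\RR/\ZZ)\times\RR^p$,
\begin{equation}\label{eq:lower}
\EE_h\,\varphi(\omega_V,\Delta_V)-\EE_0\int\varphi(\omega_V,x)\,\mathcal N(\I_Vh,\I_V)(dx)\longrightarrow0 .
\end{equation}
\end{lemma}
\begin{proof}
For each $\epsilon>0$ we construct statistics $\Delta_V^\epsilon$, not depending on $h$, for which the upper limit of the absolute error in \eqref{eq:lower} is at most $C_{h,\varphi}\,\epsilon$ whenever $\varphi$ is bounded and Lipschitz. This is enough. Indeed, we may let $\epsilon=\epsilon(V)\to0$ slowly enough to handle all rational $h$ and a countable convergence-determining family of $\varphi$, and the comparison measures are tight.

Let $\hat s^{\,1},\dots,\hat s^{\,p}$ be the projections $\hat s_h$ for the coordinate directions. The Gaussian vector $\Delta$ with components
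\[
\Delta_j=\int\hat s^{\,j}\cdot\big(\lambda s_h\,dt+\sqrt\lambda\,dW\big)
\]
has law $\mathcal N(\I h,\I)$.

In the classical scaling, Lemma~\ref{lem:dual} gives readings $\ell_j$ with $\|g_{\ell_j}-\hat s^{\,j}\|<\epsilon$. Let $\Delta^\epsilon_V=(\ell_j(\eta^V))_j$, which is a function of the data. By Lemma~\ref{lem:fluid}(ii) and \eqref{eq:rep}, it converges in law under $\theta_h$ to the vector with components $\int g_{\ell_j}\cdot(\lambda s_h\,dt+\sqrt\lambda\,dW)$. This vector is within $C_h\epsilon$ of $\Delta$ in $L^2$.

In the outbreak scaling, the condition $\|g_\ell-\hat s^{\,j}\|<\epsilon$ is convex in $\ell$. It is also open in $\omega$, because
\[
\|g_\ell-\hat s^{\,j}\|^2=\|g_\ell\|^2-2\langle g_\ell,s^j\rangle+(\I_\omega)_{jj},
\]
where $s^j$ is $s_h$ for the $j$th coordinate direction. A partition of unity therefore gives readings $\ell_j^\omega$ that satisfy the condition, use a fixed finite set of times, and depend continuously on $\omega\in[0,1]$. Extend them by constants outside $[0,1]$, and put
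\[
\hat\eta^V(t)=\sqrt V\big(R(\tau+t)/V-n(t+\omega_V)\big),\qquad \Delta^\epsilon_V=\big(\ell^{\omega_V}_j(\hat\eta^V)\big)_j .
\]
Again this is a function of the data.

Choose $\varepsilon$ so small that $t_\varepsilon+2$ is less than $0$ and than all the times used. Condition on the path up to $\sigma_\varepsilon<\infty$, translate the calendar as before, and put $\eta^V=\sqrt V(R/V-n(\cdot+\omega'))$. By Lemma~\ref{lem:start}(iii), the initial value of $\eta^V$ has second moment at most $C\varepsilon+o(1)$. It suffices to argue along sequences for which this initial value converges and $\omega'\to\omega\in[0,1]$. By Lemma~\ref{lem:fluid}(ii), $\eta^V$ then converges in law to a solution $\eta$ of \eqref{eq:lna} started at time $a=t_\varepsilon-\omega$.

If $0<\omega<1$, then $\tau=0$ with probability tending to one. Linearizing the equation that defines $\omega_V$ gives
\[
\sqrt V(\omega_V-\omega')=\frac{\chi\cdot\eta^V(0)}{\chi\cdot\dot n(\omega)}+o_P(1).
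\]
Hence $\ell^{\omega_V}_j(\hat\eta^V)=(\ell^\omega_j)^\circ(\eta^V)+o_P(1)$. By \eqref{eq:rep}, with $g=g_{\ell_j^\omega}$, the limit is
\[
g(a)\cdot\eta(a)+\int_a^\infty g\cdot\big(\lambda s_h\,dt+\sqrt\lambda\,dW\big).
\]
By Lemma~\ref{lem:dual}, $|g(a)|\le C\varepsilon^{-\gamma/\alpha}$, where $C$ depends on the readings but not on $\varepsilon$. So the first term is $O(\varepsilon^{1/2-\gamma/\alpha})$ in mean square, and so is the missing part of the integral over $(-\infty,a)$. For small $\varepsilon$ the limit is therefore within $C_h\epsilon$ of $\Delta_j$.

If $\omega\in\{0,1\}$, then $\tau$ may take two consecutive values, which correspond to the offsets $0$ and $1$. The computation above applies to each of them. Both give approximations of the same $\Delta$, since the projections for these two offsets differ only by the translation of time by one unit.

We have shown that $P_{\theta_0}(\M)\,\EE_h\varphi(\omega_V,\Delta_V^\epsilon)$ is within $C_{h,\varphi}\epsilon+o(1)$ of
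\[
E_{\theta_h}\Big[\int\varphi(\omega',x)\,\mathcal N(\I_{\omega'}h,\I_{\omega'})(dx);\ \sigma_\varepsilon<\infty\Big].
\]
We take $\varepsilon\le\epsilon^2$ and conclude by Lemma~\ref{lem:start}(iii) and \eqref{eq:phase}, as in the previous proof.
\end{proof}

\begin{lemma}\label{lem:tests}
For each $M$ there are events $\mathcal E_{V,M}$, determined by the data, such that
\[
\lim_{M\to\infty}\liminf_{V\to\infty}\PP_0(\mathcal E_{V,M})=1,\qquad \PP_h(\mathcal E_{V,M})\le C_{M,N}(1+|h|)^{-N}
\]
for every $N$, all large $V$ and all $h$ with $\theta_h\in\Theta$.
\end{lemma}
\begin{proof}
Take $S$ from Lemma~\ref{lem:ident}. In the classical scaling, let $S_V$ consist of the corresponding coordinates of the data divided by $V$, and let $\mathcal S_\theta=\{S(\theta)\}$. In the outbreak scaling, let $S_V=(FR(\tau+k)/V)_{|k|\le k_0}$ and $\mathcal S_\theta=\{S(\theta,\omega):\omega\in[-1,2]\}$. We claim that, uniformly in $\theta$,
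\begin{equation}\label{eq:conc}
P_\theta\big(\operatorname{dist}(S_V,\mathcal S_\theta)>x/\sqrt V;\ \M\big)\le C_Nx^{-N},\qquad 0<x\le C\sqrt V .
\end{equation}
In the classical scaling this is Lemma~\ref{lem:fluid}(i). For outbreaks, choose $\varepsilon$ with $t_\varepsilon<-k_0-2$ for all $\theta$, and let
\[
\Xi=\sup_{t_\varepsilon\le t\le k_0+3}\big|R(\sigma_\varepsilon+t-t_\varepsilon)/V-n_\theta(t)\big| .
\]
If $\Xi$ is below a small constant, then $\tau-\sigma_\varepsilon+t_\varepsilon\in[-1,2]$, and so $\operatorname{dist}(S_V,\mathcal S_\theta)\le C\Xi$. Lemmas~\ref{lem:fluid}(i) and \ref{lem:start}(i) now give \eqref{eq:conc}.

Let $\mathcal E_{V,M}=\M\cap\{\operatorname{dist}(S_V,\mathcal S_{\theta_0})\le M/\sqrt V\}$. By Lemma~\ref{lem:ident}, on this event $\operatorname{dist}(S_V,\mathcal S_{\theta_h})\ge(c|h|-M)/\sqrt V$. Both assertions follow from \eqref{eq:conc}.
\end{proof}

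\subsection{Proof of Theorems~\ref{thm:classical} and \ref{thm:outbreak}}

The statements on $\I$, $\I_\omega$ and $P_{\theta_0}(\M)$ are in Lemmas~\ref{lem:start}, \ref{lem:dual} and \ref{lem:ident}. The statement on the law of $\Delta_V$ is \eqref{eq:lower} with $h=0$. It remains to prove \eqref{eq:main}.

\emph{Convergence at a point.} Fix a rational $h$ and put $Y=h\cdot\Delta_V-\I_V(h)/2$. Let $Y^M$ be $Y$ truncated to $[-M,M]$, and let $f=\exp(Y^M/2)$. Then
\begin{equation}\label{eq:sandwich}
\EE_0\Big[\big(f-\sqrt{L_V(h)}\big)^2\big/f\Big]=\EE_0f+\EE_hf^{-1}-2\aff(\PP_0,\PP_h).
\end{equation}
A variable $Y$ with law $\mathcal N(\mp\sigma^2/2,\sigma^2)$ satisfies $Ee^{\pm Y/2}=e^{-\sigma^2/8}$. So, by Lemma~\ref{lem:lower}, each of the first two terms on the right differs from $\EE_0e^{-\I_V(h)/8}$ by an amount that vanishes as $V\to\infty$ and then $M\to\infty$. By Lemma~\ref{lem:upper}, \eqref{eq:sandwich} tends to zero in the same sense. Since $Y$ is tight and $f=e^{Y/2}$ on $\{|Y|\le M\}$, we get $L_V(h)-e^Y\to0$ in probability.

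\emph{Regularity in $h$.} Let $\Lambda(h)$ be the likelihood ratio of the complete path. We take for $L_V(h)$ its integral against a regular conditional law of the path given the data, under $\theta_0$. We have
\[
\nabla_h\log\Lambda=V^{-1/2}\sum_r\int\nabla_\theta\log\lambda^V_r\,\big(dR_r-\lambda_r^V\,dt\big).
\]
Under $P_{\theta_h}$ this is the final value of a martingale whose quadratic variation is at most $C/V$ times the total number of reactions. By Burkholder's inequality, its moments are bounded uniformly in $V$ and $h$.

Fix $N>p$. Divide $\{h:\theta_h\in\Theta\}$ into boxes $U$ with sides between $1$ and $2$, and put
\[
\Xi_U=\int_U\Lambda(h)\big(1+|\nabla_h\log\Lambda(h)|^N\big)\,dh .
\]
Morrey's inequality for $\Lambda^{1/N}$ gives, for $h,h'\in U$,
\[
\Lambda(h)\le C\,\Xi_U,\qquad \big|\Lambda(h)^{1/N}-\Lambda(h')^{1/N}\big|^N\le C|h-h'|^{N-p}\,\Xi_U .
\]
Take conditional expectations, and use Minkowski's inequality for the second bound. Both bounds then hold for $L_V$, with $\Xi_U$ replaced by its conditional expectation given the data. This conditional expectation has bounded mean. Hence $L_V$ is continuous, and its modulus of continuity on compact sets is tight. Convergence at rational points therefore implies uniform convergence on compact sets.

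\emph{Tails.} By a change of measure and the Cauchy--Schwarz inequality,
\[
\EE_0\Big[\mathbf 1_{\mathcal E_{V,M}}\sup_UL_V\Big]\le C\int_UE_{\theta_h}\Big[\mathbf 1_{\mathcal E_{V,M}}\big(1+|\nabla_h\log\Lambda|^N\big)\Big]dh\le C\sup_{h\in U}\PP_h(\mathcal E_{V,M})^{1/2}.
\]
By Lemma~\ref{lem:tests}, the sum of these bounds over the boxes that meet $\{|h|>h_*\}$ is at most $C_M/h_*$. Choose first $M$ and then $h_*$ large. With probability arbitrarily close to one, both the supremum and the integral of $L_V$ over $\{|h|>h_*\}$ are then arbitrarily small. The same is true of the Gaussian function in \eqref{eq:main}, because $\Delta_V$ is tight and $\I_V$ is uniformly positive definite. This proves \eqref{eq:main}. \qed

\subsection{Proof of Corollary~\ref{cor:lna}}

Write $\Sigma=\Sigma(\theta_0)$. Every reading has the form $\ell(w)=b\cdot(F_tw(t))_{t\in\TT}$ for some vector $b$. By \eqref{eq:rep}, $\|g_\ell\|^2=b^\top\Sigma b$ and $\langle g_\ell,s_h\rangle=b^\top\dot yh$. Lemma~\ref{lem:dual} then gives $\I=\dot y^\top\Sigma^{-1}\dot y$. By Lemma~\ref{lem:fluid}(ii), the statistic
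\[
\Delta_V=\dot y^\top\Sigma^{-1}\sqrt V\big(Y_V/V-y(\theta_0)\big)
\]
satisfies \eqref{eq:lower}, so \eqref{eq:main} holds with this choice.

The map $\theta\mapsto\Sigma(\theta)$ is continuous and $y$ is $C^1$. So the linear noise log-likelihood ratio equals $h\cdot\Delta_V-\I(h)/2+o_P(1)$, uniformly on compact sets. By Lemma~\ref{lem:ident}, it is at most $O_P(1)-c|h|^2$ for all $h$. Hence it satisfies \eqref{eq:main} too, and the last assertion follows as in Corollary~\ref{cor:mle}. \qed

\end{document}
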